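\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\bR{{\mathbb R}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\bsP{{\boldsymbol P}}
\newcommand\ve{\varepsilon}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Density of Markov piecewise contractions]{A short proof of the density of Markov piecewise contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jain and Liverani showed that a piecewise smooth contraction of a compact subset of $\bR^d$ can be approximated, in the $\cC^2$ sense and without changing its partition, by Markov maps whose attractor misses the discontinuities and consists of finitely many periodic orbits. We give a short, elementary proof. All the branches are conjugated by one diffeomorphism, which amounts to keeping them fixed and moving the partition. After a generic move, no orbit meets the discontinuities more than $d$ times. A further translation takes the discontinuities off the attractor.
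\end{abstract}
\keywords{Piecewise contractions, periodic attractors, genericity.}
\maketitle
\tableofcontents

\section{Introduction}

A contraction has a fixed point that attracts everything, whereas a contraction with discontinuities may have a Cantor attractor or positive entropy. Such behaviour requires the attractor to touch the discontinuities: otherwise the attractor is a finite union of periodic orbits \cite{CGMU}. The question is whether a small smooth perturbation can always separate the two sets. Bruin and Deane \cite{BD} gave an early positive answer, for families of piecewise linear contractions of the complex plane.

In \emph{one dimension}, Nogueira, Pires and Rosales \cite{NPR1,NPR2} fixed the branches and varied the points at which the interval is cut. They proved that almost every choice of these points gives an asymptotically periodic map.

In \emph{higher dimensions}, Catsigeras and Budelli \cite{CB} obtained $\cC^0$ genericity for maps whose pieces have disjoint images, and asked about smoother perturbations. Jain and Liverani \cite{JL} proved $\cC^2$ density for all piecewise smooth contractions with injective branches. This is the main result of their paper \cite[Theorem 2.17]{JL}, and it is the theorem proved again here.\footnote{Numbered references to \cite{JL} follow its revised arXiv text.} Gaiv\~ao and Pires \cite{GP} gave a criterion for almost sure asymptotic periodicity in parametrised families, and verified it for interval maps and for affine branches on polyhedral partitions. For general nonlinear branches in $\bR^d$, we know of no proof other than that of \cite{JL}.

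That proof perturbs the branches one at a time. A branch may occur many times along an orbit, so a perturbation can interfere with itself. Controlling this takes three inductive constructions, which separate periodic points from each other, move them off the preimages of the boundary, and put those preimages in general position by stratified transversality. A Jacobian estimate for the parameter dependence of the attractor is also needed.

We instead replace every branch $\phi_i$ by $h\circ\phi_i\circ h^{-1}$, with the same diffeomorphism $h$, and leave the partition where it is. In the coordinate $x=h^{-1}(y)$, the compositions of the branches and their fixed points do not depend on $h$ at all. Only the partition moves. There is then no interference and no parameter dependence to estimate. What remains is one covering lemma, Baire's theorem and a count of words. The only other non-elementary input is Kirszbraun's extension theorem.

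Several ingredients are borrowed. Moving the partition under fixed branches comes from \cite{NPR1,NPR2} and is also used in \cite{GP}. In particular, \cite{NPR2} excludes orbits joining two cut points, which is the one-dimensional model for our Proposition~\ref{prop:low}. The plan of first bounding the complexity and then translating is that of \cite{JL}; generic complexity bounds were obtained earlier for expanding maps \cite{Bu,Co}. The passage from slow growth of itineraries to almost sure periodicity is the mechanism of \cite{BD,GP}. Lemma~\ref{lem:bump} is an elementary case of multijet transversality \cite{GG}, and Section~\ref{sec:op} follows \cite{CB,CGMU}. Our contribution is to carry out the whole argument through a common conjugation, which reduces the complexity bound to a dimension count.

Section~\ref{sec:results} contains the definitions and statements. Section~\ref{sec:op} shows that the property we obtain is open and implies periodicity. Section~\ref{sec:den} proves density, and the appendix checks that our perturbations stay in the required class. No result of \cite{JL} is used. The separate theorem of \cite{JL} on topological stability is not treated here.

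\section{Settings and results}\label{sec:results}

Let $X\subset\bR^d$ be compact. Distances are Euclidean, and interiors and boundaries are taken in $\bR^d$. Apart from Definition~\ref{def:strong}, the notions in this section are those of \cite{JL}.

\begin{defin}[Piecewise contraction]
Let $\bsP(f)=\{P_1,\dots,P_m\}$ be disjoint non-empty open sets, the \emph{pieces}, with $X=\bigcup_i\overline P_i$. Let $\{\tilde P_i\}$ be a partition of $X$ with $P_i\subset\tilde P_i\subset\overline P_i$. A map $f:X\to X$ is a piecewise contraction if $\overline{f(X)}\subset\mathring X$ and, for some $\lambda\in(0,1)$, every $f|_{\tilde P_i}$ is $\lambda$-Lipschitz. The continuous extensions $\phi_i$ of $f|_{P_i}$ to $\overline P_i$ are its \emph{branches}.
\end{defin}

We write $\Delta(f)$ for the set of points that lie in $\partial X$ or at which $f$ is discontinuous. As in \cite{JL}, the partition is always \emph{maximal}, meaning that $\bigcup_i\partial P_i=\Delta(f)$. Hence $\Delta(f)$ is compact, and
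\begin{equation}\label{eq:delta}
\Delta(f)=X\setminus\bigcup_iP_i,\qquad \overline P_i\cap\overline P_j\subset\Delta(f)\quad\text{for } i\ne j.
\end{equation}
Let $\bsP(f^N)$ be the family of non-empty sets $P_{i_0}\cap f^{-1}P_{i_1}\cap\dots\cap f^{-(N-1)}P_{i_{N-1}}$.

\begin{defin}[Attractor, Markov map]
The attractor of $f$ is $\Lambda(f)=\bigcap_n\overline{f^n(X)}$. The map $f$ is Markov if there is $N$ such that, for every $P\in\bsP(f^N)$, the set $\overline{f^N(P)}$ lies in a single element of $\bsP(f^N)$.
\end{defin}

It is convenient to let a boundary point follow any branch defined at it. A \emph{chain} of $f$ is a finite sequence $x_0,\dots,x_n$ in $X$ for which there are indices $i_k$ with
\[
x_k\in\overline P_{i_k},\qquad x_{k+1}=\phi_{i_k}(x_k)\qquad(0\le k<n).
\]
Put $F(A)=\bigcup_i\phi_i(A\cap\overline P_i)$. The sets $F^n(X)$ are compact and decreasing, and $F^n(X)$ consists of the endpoints of the chains with $n$ steps. The following condition appears in \cite{CB}.

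\begin{defin}[Strongly Markov map]\label{def:strong}
A piecewise contraction $f$ is strongly Markov if $F^n(X)\cap\Delta(f)=\emptyset$ for some $n$.
\end{defin}

\begin{thm}\label{thm:per}
If $f$ is strongly Markov, then $f$ is Markov, $\Lambda(f)\cap\Delta(f)=\emptyset$, and $\Lambda(f)$ is a finite union of periodic orbits.
\end{thm}

\begin{rem}
With the definitions above, the Markov property alone does not control orbits inside $\Delta(f)$ (compare \cite[Theorem 2.8]{JL}). On $[-1,1]$, let $f(x)=-x/2$ for $x\le0$ and $f(x)=1/2+x/4$ for $x>0$. This map is Markov with $N=2$, yet $0\in\Lambda(f)\cap\Delta(f)$. Definition~\ref{def:strong} gives both properties at once.
\end{rem}

\begin{defin}[Piecewise smooth contraction]\label{def:psc}
A piecewise contraction is piecewise smooth if
\begin{itemize}
\item each branch extends to an injective contraction $\phi_i:U_i\to\bR^d$, where $U_i\supset\overline P_i$ is open, $\|\phi_i\|_{\cC^3}<\infty$ and $\|\phi_i^{-1}\|_{\cC^1}<\infty$;
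\item $\Delta(f)$ is contained in finitely many $\cC^2$ manifolds of dimension $d-1$.
\end{itemize}
\end{defin}

In \cite{JL} these manifolds satisfy further conditions, such as pairwise transversality. We do not need them. When they hold they are preserved, since our perturbations keep the partition.

For piecewise smooth contractions, set
\[
d_2(f,g)=\max_i\|f-g\|_{\cC^2(P_i)}\quad\text{if }\bsP(f)=\bsP(g),
\]
and $d_2(f,g)=\infty$ otherwise. For general piecewise contractions, set
\[
\rho(f,g)=\inf_\psi\big\{\|\psi-\id\|_{\cC^0}+\|f-g\circ\psi\|_{\cC^0}\big\},
\]
where $\psi$ runs over the homeomorphisms of $X$ that carry the pieces of $f$ onto those of $g$. If there are none, $\rho(f,g)=2\diam X$. The metric $d_1$ of \cite{JL} is bounded below by a positive multiple of $\rho$, so $\rho$-open sets are $d_1$-open.

\begin{thm}\label{thm:op}
Being strongly Markov is a $\rho$-open condition on piecewise contractions, and a $d_2$-open condition on piecewise smooth contractions.
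\end{thm}

Our main result is the following. By Theorem~\ref{thm:per}, it contains \cite[Theorem 2.17]{JL}.

\begin{thm}\label{thm:den}
For every piecewise smooth contraction $f$ and every $\ve>0$, there is a strongly Markov piecewise smooth contraction $g$ with $d_2(f,g)<\ve$.
\end{thm}

Thus the conclusions of Theorem~\ref{thm:per} hold on a $d_2$-open and $d_2$-dense set of piecewise smooth contractions.

\section{Periodicity and openness}\label{sec:op}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Let $K=F^n(X)$ be disjoint from $\Delta(f)$, and let $r=\dist(K,\Delta(f))>0$. The set $K$ is compact, $f|_K$ is continuous, and $f^n(X)\subset K$, $f(K)\subset K$. Since $f^{n+k}(X)\subset f^k(K)\subset f^k(X)$, we have
\[
\Lambda(f)=\bigcap_kf^k(K)\subset K.
\]
In particular $\Lambda(f)\cap\Delta(f)=\emptyset$.

Let $x,y\in K$ with $|x-y|<r$. The segment joining them misses every $\partial P_i$, so they lie in the same piece. Their images are again in $K$ and at distance less than $r$. By induction, $f^k(x)$ and $f^k(y)$ lie in the same piece for all $k\geq 0$.

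Take $N\ge n$ with $\lambda^N\diam X<r$. For $P\in\bsP(f^N)$, the set $\overline{f^N(P)}\subset K$ has diameter less than $r$. It therefore lies in one element of $\bsP(f^N)$, and $f$ is Markov.

Write $K$ as a union of $L$ sets of diameter less than $r$. Then $f^k(K)$ is a union of $L$ sets of diameter at most $\lambda^kr$, so $\Lambda(f)$ has at most $L$ points. A continuous map commutes with decreasing intersections of compact sets, so $f(\Lambda(f))=\Lambda(f)$. Hence $f$ permutes this finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
Let $F^n(X)\cap\Delta(f)=\emptyset$, and suppose that $g_l\to f$ in either distance, with no $g_l$ strongly Markov. For large $l$ there are homeomorphisms $\psi_l$ of $X$, converging uniformly to $\id$, such that $g_l$ has pieces $\psi_l(P_i)$ and its branches satisfy $g_{l,i}\circ\psi_l\to\phi_i$ uniformly on $\overline P_i$. (For $d_2$, take $\psi_l=\id$.) By \eqref{eq:delta}, $\Delta(g_l)=\psi_l(\Delta(f))$.

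Each $g_l$ has a chain $y^l_0,\dots,y^l_n$ ending in $\Delta(g_l)$. Along a subsequence these chains use the same indices, and each $\psi_l^{-1}(y^l_k)$ converges to a point $x_k$. Then $x_0,\dots,x_n$ is a chain of $f$ ending in $\Delta(f)$, a contradiction.
\end{proof}

\section{Density}\label{sec:den}

In this section $f$ is a piecewise smooth contraction and $S=\Delta(f)$. Kirszbraun's theorem \cite{Ki} states that a $\lambda$-Lipschitz map from a subset of $\bR^d$ to $\bR^d$ has a $\lambda$-Lipschitz extension to $\bR^d$. We may thus assume that the maps $\phi_i$ of Definition~\ref{def:psc} are $\lambda$-Lipschitz on all of $\bR^d$, with a common $\lambda\in(0,1)$. Outside $U_i$, neither smoothness nor injectivity is required. For a word $w=(i_0,\dots,i_{n-1})$ we write $\phi_w=\phi_{i_{n-1}}\circ\dots\circ\phi_{i_0}$; the empty word gives the identity.

Let $\cB$ be the Banach space of $\cC^3$ maps $u:\bR^d\to\bR^d$ with $\|u\|=\sum_{j=0}^3\sup\|D^ju\|<\infty$, and put $h_u=\id+u$. If $\|u\|<1$, then $h_u$ is a diffeomorphism of $\bR^d$, and we define
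\[
f_u=h_u\circ\phi_i\circ h_u^{-1}\quad\text{on }\tilde P_i.
\]
Vectors $t\in\bR^d$ are viewed as constant elements of $\cB$, so that $f_t(y)=\phi_i(y-t)+t$ on $\tilde P_i$.

We say that $f$ \emph{has jumps} if $\phi_i(x)\neq\phi_j(x)$ whenever $i\ne j$ and $x\in\overline P_i\cap\overline P_j$. This condition only serves to keep the partition maximal. By Lemma~\ref{lem:tech}, maps with jumps are dense, and for such a map and small $u$, the map $f_u$ is a piecewise smooth contraction with $\Delta(f_u)=S$.

The proof rests on the following observation. If $y_0,\dots,y_n$ is a chain of $f_u$ with indices $i_k$, then
\begin{equation}\label{eq:conj}
x_k=h_u^{-1}(y_k)\quad\text{satisfies}\quad x_{k+1}=\phi_{i_k}(x_k),
\end{equation}
and this recursion does not involve $u$.

\begin{defin}[Low complexity]
The map $f$ has low complexity if, in every chain $x_0,\dots,x_n$, there are at most $d$ indices $k$ with $x_k\in\Delta(f)$.
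\end{defin}

\begin{prop}\label{prop:markov}
If $f$ has jumps and low complexity, then $f_t$ is strongly Markov for almost every sufficiently small $t\in\bR^d$.
\end{prop}

\begin{prop}\label{prop:low}
If $f$ has jumps, there are arbitrarily small $u\in\cB$ for which $f_u$ has low complexity.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:den}]
By Lemma~\ref{lem:tech}(a), choose $f'$ with jumps and $d_2(f,f')<\ve/3$. By Proposition~\ref{prop:low} and Lemma~\ref{lem:tech}(b), choose $f''=(f')_u$ with jumps, low complexity and $d_2(f',f'')<\ve/3$. By Proposition~\ref{prop:markov} and Lemma~\ref{lem:tech}(b), choose a strongly Markov $g=(f'')_t$ with $d_2(f'',g)<\ve/3$.
\end{proof}

Both propositions come from one dimension count, which we give first.

\subsection{Thin sets can be moved off the boundary}

Write $\cH^k$ for $k$-dimensional Hausdorff measure. Thus $\cH^k(Z)=0$ means that $Z$ can be covered by countably many balls whose radii $r_l$ have $\sum_lr_l^k$ arbitrarily small. Lipschitz maps preserve this property.

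\begin{lem}\label{lem:thin}
Let $k\geq1$ and $Z\subset(\bR^d)^k$ with $\cH^k(Z)=0$. Then $(Z+v)\cap S^k=\emptyset$ for Lebesgue almost every $v\in(\bR^d)^k$.
\end{lem}

\begin{proof}
We must show that the difference set $S^k-Z$ is Lebesgue null. The product $S^k$ is covered by countably many Lipschitz images of the cube $[0,1]^{k(d-1)}$. Let $T$ be one of them. There is $C$ such that, for every $r\in(0,1]$, the set $T$ is covered by at most $Cr^{-k(d-1)}$ balls of radius $r$.

Cover $Z$ by balls $B_l$ of radii $r_l\in(0,1]$. Then $T-B_l$ is covered by at most $Cr_l^{-k(d-1)}$ balls of radius $2r_l$ in $\bR^{kd}$. So the outer measure of $T-Z$ is at most a constant times
\[
\sum_lr_l^{-k(d-1)}r_l^{kd}=\sum_lr_l^k,
\]
which can be made arbitrarily small.
\end{proof}

\subsection{Translations and the proof of Proposition~\ref{prop:markov}}

Fix $N\geq1$ with $m^d\lambda^N<1$. For $\eta\ge0$ let $P_i^\eta=\{x:\dist(x,P_i)\le\eta\}$. A word $(i_0,\dots,i_{N-1})$ is \emph{$\eta$-admissible at $x$} if the points $x_0=x$, $x_{k+1}=\phi_{i_k}(x_k)$ satisfy $x_k\in P^\eta_{i_k}$ for $0\le k<N$.

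\begin{lem}\label{lem:count}
If $f$ has low complexity, there is $\eta>0$ with the following property. For every $E\subset\bR^d$ with $\diam E\le\eta$, at most $m^d$ words of length $N$ are $\eta$-admissible at some point of $E$.
\end{lem}

\begin{proof}
We first show that at most $m^d$ words are $0$-admissible at a given point $x$. Such a word defines a chain. List, in order, the letters $i_k$ for which $x_k\in S$. There are at most $d$ of them; pad the list with $1$'s to length $d$. If two of these words first differ at position $k$, their chains share $x_0,\dots,x_k$, and $x_k\in S$ by \eqref{eq:delta}. Their different letters at position $k$ are therefore entered at the same place in the two lists. So the list determines the word, and there are at most $m^d$ lists.

If the lemma fails, there are $\eta_l\to0$ and sets $E_l$ of diameter at most $\eta_l$, each with $m^d+1$ words that are $\eta_l$-admissible at some point of $E_l$. In particular $E_l$ lies within $2\eta_l$ of $X$. Along a subsequence, the words do not depend on $l$ and the sets $E_l$ converge to a point $x$. By continuity all these words are $0$-admissible at $x$, a contradiction.
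\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:markov}]
Take $\eta$ from Lemma~\ref{lem:count}, and put
\[
Y=\bigcup_iP_i^\eta,\qquad G(A)=\bigcup_i\phi_i(A\cap P_i^\eta).
\]
The set $Y$ is the closed $\eta$-neighbourhood of $X$. Since $\phi_i$ is a contraction and $\phi_i(\overline P_i)\subset X$, we have $G(Y)\subset Y$. So the sets $Y_n=G^{nN}(Y)$ are compact and decreasing.

If $\diam E\le\eta$, then by Lemma~\ref{lem:count} the set $G^N(E)$ is covered by at most $m^d$ sets $\phi_w(E)$, each of diameter at most $\lambda^N\diam E$. Cover $Y$ by $C$ sets of diameter at most $\eta$. By induction, $Y_n$ is covered by at most $Cm^{dn}$ sets of diameter at most $\lambda^{nN}\eta$. As $m^d\lambda^N<1$, the set $Z=\bigcap_nY_n$ satisfies $\cH^1(Z)=0$.

By Lemma~\ref{lem:thin} with $k=1$, almost every $t$ satisfies $(Z+t)\cap S=\emptyset$. Fix such a $t$, with $|t|\le\eta$ and small enough for Lemma~\ref{lem:tech}(b). By compactness, $(Y_n+t)\cap S=\emptyset$ for some $n\geq1$.

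Let $y_0,\dots,y_{nN}$ be a chain of $f_t$ with indices $i_k$, and put $x_k=y_k-t$. For $k<nN$ we have $x_k\in P_{i_k}^\eta$, and $x_{k+1}=\phi_{i_k}(x_k)$ by \eqref{eq:conj}. Hence $x_{nN}\in Y_n$, and so $y_{nN}\notin S=\Delta(f_t)$. Thus $f_t$ is strongly Markov.
\end{proof}

\subsection{Generic conjugations and the proof of Proposition~\ref{prop:low}}

The first point of a chain has $d$ degrees of freedom, and each visit to $S$ should use up one of them. To make this precise, we move the visited points independently.

\begin{lem}\label{lem:bump}
Let $K_1,\dots,K_k\subset\bR^d$ be pairwise disjoint compact sets, and let $Z\subset K_1\times\dots\times K_k$ be compact with $\cH^k(Z)=0$. Put
\[
Z_u=\{(h_u(z_1),\dots,h_u(z_k)):z\in Z\}.
\]
Then $\cO(Z)=\{u\in\cB:Z_u\cap S^k=\emptyset\}$ is open and dense in $\cB$.
\end{lem}

\begin{proof}
Openness follows from the compactness of $Z$ and $S$. For density, choose smooth compactly supported functions $\chi_j$, equal to $1$ on $K_j$ and to $0$ on the other $K_i$. Given $u\in\cB$ and $v=(v_1,\dots,v_k)\in(\bR^d)^k$, let $u'=u+\sum_j\chi_jv_j$. Then $Z_{u'}=Z_u+v$. Since $h_u$ is Lipschitz, $\cH^k(Z_u)=0$. By Lemma~\ref{lem:thin}, $u'\in\cO(Z)$ for arbitrarily small $v$.
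\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
We apply Lemma~\ref{lem:bump} to two countable families of sets.
\begin{enumerate}
\item[(i)] With $k=1$: the sets $Z=\{p\}$, where $p$ is the unique fixed point of the contraction $\phi_w$ for a non-empty word $w$.
\item[(ii)] With $k=d+1$: the sets
\[
Z=\{(\phi_{w_0}(x),\dots,\phi_{w_d}(x)):x\in B\},
\]
where $w_0,\dots,w_d$ are words and $B$ is a closed ball with rational centre and radius, such that the sets $\phi_{w_j}(B)$ are pairwise disjoint. Here $\cH^{d+1}(Z)=0$, because $Z$ is a Lipschitz image of a subset of $\bR^d$.
\end{enumerate}
By Baire's theorem, there are arbitrarily small $u\in\cB$ that belong to all the corresponding sets $\cO(Z)$. Fix one that is small enough for Lemma~\ref{lem:tech}(b).

Suppose that a chain $y_0,\dots,y_n$ of $f_u$ lies in $S$ at times $n_0<\dots<n_d$. Let $x_k=h_u^{-1}(y_k)$. By \eqref{eq:conj}, $x_{n_j}=\phi_{w_j}(x_0)$ for some words $w_j$, and $h_u(x_{n_j})\in S$ for every $j$.

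If two of the points $x_{n_j}$ coincide, then by \eqref{eq:conj} this point is fixed by $\phi_w$ for a non-empty word $w$. This is excluded by (i). If they are all distinct, then $x_0$ lies in a rational ball $B$ so small that the sets $\phi_{w_j}(B)$ are pairwise disjoint. This is excluded by (ii). Hence $f_u$ has low complexity.
\end{proof}

\begin{rem}
Injectivity of the branches appears only in Lemma~\ref{lem:tech}, where we check that the perturbed branches inherit it. Theorem~\ref{thm:den} therefore also holds, with the same proof, if injectivity and the bound on $\phi_i^{-1}$ are removed from Definition~\ref{def:psc}.
\end{rem}

\appendix
\section{A technical lemma}

We keep the notation of Section~\ref{sec:den}.

\begin{lem}\label{lem:tech}
Let $f$ be a piecewise smooth contraction.
\begin{enumerate}
\item[(a)] $f$ is a $d_2$-limit of piecewise smooth contractions with jumps.
\item[(b)] If $f$ has jumps and $\|u\|$ is small, then $f_u$ is a piecewise smooth contraction with jumps and with maximal partition $\bsP(f)$. Moreover $d_2(f,f_u)\to0$ as $\|u\|\to0$.
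\end{enumerate}
\end{lem}

\begin{proof}
Choose bounded open sets $V_i$ with $\overline P_i\subset V_i\subset\overline V_i\subset U_i$. Suppose that $g_i:V_i\to\bR^d$ satisfy the first condition of Definition~\ref{def:psc}, are uniformly close enough to $\phi_i$, and satisfy
\begin{equation}\label{eq:jump}
g_i(x)\ne g_j(x)\qquad\text{for }i\ne j,\ x\in\overline P_i\cap\overline P_j.
\end{equation}
We claim that the map $g$ equal to $g_i$ on $\tilde P_i$ is a piecewise smooth contraction with maximal partition $\bsP(f)$.

The set $\bigcup_i\phi_i(\overline P_i)=\overline{f(X)}$ is a compact subset of $\mathring X$, so $\overline{g(X)}\subset\mathring X$. As $g$ is continuous on each $P_i$, we have $\Delta(g)\subset S$. Conversely, let $x\in S\setminus\partial X$, so that $f$ is discontinuous at $x$. Then $x\in\overline P_i\cap\overline P_j$ for some $i\neq j$, since otherwise $f$ would agree with a single branch near $x$. By \eqref{eq:jump}, $g$ has different limits at $x$ along $P_i$ and $P_j$. Hence $\Delta(g)=S$, which proves the claim.

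(a) Take $g_i=\phi_i+c_i$ with small $c_i\in\bR^d$. Condition \eqref{eq:jump} holds provided $c_j-c_i\notin(\phi_i-\phi_j)(S)$ for all $i\ne j$. These sets are Lipschitz images of the Lebesgue null set $S$, so they are null. By Fubini's theorem, almost every $(c_1,\dots,c_m)$ satisfies the condition.

(b) Take $g_i=h_u\circ\phi_i\circ h_u^{-1}$ on $V_i$. Its Lipschitz constant is at most
\[
\lambda\,\frac{1+\|u\|}{1-\|u\|},
\]
which is less than $1$ for small $u$. By the inverse function theorem, $h_u^{-1}-\id\to0$ in $\cB$ as $u\to0$. So for small $u$ the set $h_u^{-1}(\overline V_i)$ lies in a fixed compact subset of $U_i$, on which the derivatives of $\phi_i$ are uniformly continuous. Hence $g_i$ is injective, with inverse $h_u\circ\phi_i^{-1}\circ h_u^{-1}$, and the chain rule gives
\[
\|g_i\|_{\cC^3(V_i)}<\infty,\qquad\|g_i^{-1}\|_{\cC^1}<\infty,\qquad\lim_{u\to0}\|g_i-\phi_i\|_{\cC^2(V_i)}=0.
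\]
Finally, \eqref{eq:jump} holds for small $u$, because $f$ has jumps and the sets $\overline P_i\cap\overline P_j$ are compact.
\end{proof}

\end{document}
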